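# Graph inference with false discovery rate control: adapting to an unknown topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** A deterministic graph on $n$ nodes is observed through one Gaussian measurement per pair of nodes, and its edges must be discovered under false discovery rate (FDR) control. We ask whether a procedure that does not know the topology can be as powerful as an oracle that knows the graph and all effect sizes up to a relabeling of the nodes. For effects of order $\sqrt{\log n}$, we prove that this is possible on a class of graphs if and only if the class has at most $k^{o(k)}$ unlabeled members with $k$ edges. Our procedure controls the FDR for every graph and every $n$. On planar graphs, graphs excluding a minor, and other graphs with small separators, it matches the oracle up to an additive $o(1)$ in the effects, provided these diverge. On the same graphs, with no bound on the degrees, a polynomial-time procedure has the same FDR guarantee and matches the oracle up to a factor $1+\varepsilon$ in effects of order $\sqrt{\log n}$.

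## 1. Introduction

### 1.1 Context

The edges of a network are often not observed directly. The data provide one test statistic per pair of nodes, and we must decide which pairs are linked while keeping the FDR below a level $\alpha$. The procedure of Benjamini and Hochberg (1995), BH for short, does so without looking at where a pair sits in the graph.

Rebafka, Roquain and Villers (2019) showed that this position can greatly increase the true discovery rate (TDR). Their theory assumes a stochastic block model whose parameters are estimated consistently and whose blocks are recovered exactly. Their simulations also show large gains on fixed graphs, such as a star and a "spider". They leave open the problem of FDR and TDR guarantees for a fixed graph.

For a fixed graph, there is no latent model to define an optimal procedure. Compound decision theory offers a substitute (Hannan and Robbins, 1955; Weinstein, 2021): the best procedure among those that ignore the labels. Such a procedure may be designed for the true graph, so this benchmark is an oracle that knows the graph up to isomorphism. We determine when this oracle can be matched without knowing the graph.

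### 1.2 Planted graphs

The oracle faces a planted subgraph problem. Sharp thresholds are known for particular graphs, including Hamiltonian cycles (Bagaria et al., 2020) and nearest-neighbor rings (Ding et al., 2021). For Erdős–Rényi noise, Lee, Pernice, Rajaraman and Zadik (2025) give a variational formula for the recovery curve. It is sharp for sufficiently dense planted graphs, and holds in general up to a constant factor in the noise density. Other general results are due to Hou and Liu (2026) and Huleihel (2026).

In this literature, the planted graph or its distribution is given to the statistician. Our subject is the case where it is not. As a tool, we need a description of the oracle's power. It is a Gaussian counterpart of the formula of Lee et al., and like theirs it rests on the planting trick (Achlioptas and Coja-Oghlan, 2008).

### 1.3 False discovery rate

Without structure, adaptation is well understood. For $k$ effects of size $\sqrt{2\log(m/k)}+b$ among $m\gg k\gg1$ tests, Abraham, Castillo and Roquain (2024) show that the minimax value of $\mathrm{TDR}-\mathrm{FDR}$ is $\Phi(b)+o(1)$, and attain it without knowing $k$. With structure, optimality has mostly been studied inside a correctly specified latent model, as in Sun and Cai (2009). Other methods keep finite-sample validity under an arbitrary working model (Lei and Fithian, 2018; Ignatiadis and Huber, 2021; Zhao and Sun, 2023). To our knowledge, none has been shown to match the oracle above.

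### 1.4 Presentation of the paper

We obtain the following results.

- Two procedures control the FDR for every graph and every $n$ (Theorem 4.1).
- The first satisfies a non-asymptotic oracle inequality, whose remainder depends on the description length of the unlabeled graph (Theorem 4.2). For graphs with small separators, not knowing the graph costs only $o(1)$ in the effects (Corollary 4.3).
- Adaptation on a class is possible if and only if it has at most $k^{o(k)}$ unlabeled graphs with $k$ edges (Theorem 4.4).
- The second procedure adapts in polynomial time to all graphs with small separators, and its guarantee survives the addition of arbitrary edges (Theorem 4.5).

Section 2 gives the setting, Section 3 the procedures and Section 4 the results, which are discussed in Section 5. Proofs are in Section 6 and auxiliary lemmas in Section 7.

## 2. Setting

### 2.1 Model

Let $\mathcal A$ be the set of the $m=n(n-1)/2$ pairs of nodes of $\{1,\dots,n\}$. A graph is identified with its edge set $J\subset\mathcal A$. We observe
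$$X_e=\theta_e+\xi_e,\qquad e\in\mathcal A,$$
where $\theta$ is deterministic and the $\xi_e$ are i.i.d. $\mathcal N(0,1)$. The graph to be inferred is $A=A(\theta)=\{e:\theta_e\neq0\}$, and $k=|A|$. For $\rho\ge1$, let $\Theta_n(\rho)$ be the set of $\theta\ne0$ such that $\rho^{-1}\le|\theta_e|/\sqrt{\log n}\le\rho$ on $A$.

The *shape* of a graph is its isomorphism class, isolated nodes being ignored. The number of copies of $J$ on the $n$ nodes is $N(J)=n!/|\mathrm{Aut}(J)|$. The letter $C$ denotes universal constants.

### 2.2 Criteria

A procedure is a set $R\subset\mathcal A$ computed from $X$, possibly with independent randomization. We let
$$\mathrm{FDR}(\theta,R)=\mathbb E_\theta\frac{|R\setminus A|}{|R|\vee1},\qquad \mathrm{TDR}(\theta,R)=\mathbb E_\theta\frac{|R\cap A|}{k}.$$
A procedure is *equivariant* if relabeling the nodes in $X$ relabels $R$ in the same way, in distribution. The *oracle power* is
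$$\mathrm{TDR}^*(\theta)=\sup\{\mathrm{TDR}(\theta,R)-\mathrm{FDR}(\theta,R):R\text{ equivariant}\}.$$
The supremum is taken separately for each $\theta$, so the oracle knows $\theta$ up to relabeling. The FDR is subtracted because rejecting everything with probability $\alpha$ would otherwise count as power.

### 2.3 Graphs with small separators

For an integer $a\ge1$, let $\mathcal S_a$ be the class of graphs in which every subgraph with $v$ nodes has a set of at most $av^{1-1/a}$ nodes whose removal leaves components of at most $2v/3$ nodes.

For suitable $a$, this class contains all planar graphs (Lipton and Tarjan, 1979) and all graphs excluding a fixed minor (Alon, Seymour and Thomas, 1990). It also contains grids and nearest-neighbor graphs of fixed dimension and fixed number of neighbors (Miller et al., 1997). Degrees may be unbounded.

## 3. New procedures for graph inference

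### 3.1 Posterior weights

Let $\omega$ be nonnegative weights on shapes, with sum at most $1$. In the spirit of Barron and Cover (1991), define the complexity per edge
$$\kappa(A)=k^{-1}\log(1/\omega(A)).$$
Let $\nu$ be the law of the following graph: draw a shape from $\omega$, place it uniformly at random on the nodes, and keep each edge independently with probability $1/2$. Any missing mass, and any shape with more than $n$ nodes, gives the empty graph. Put
$$g(x)=\frac{\mathrm e^{x^2/2}}{3(1+x^2)^2}.$$

**Algorithm 1.**

1. Form the distribution $Q_X(J)\propto\nu(J)\prod_{e\in J}g(X_e)$ on graphs.
2. Compute $W_e=\sum_{J\ni e}Q_X(J)/|J|$ for every $e\in\mathcal A$.
3. Return the largest set $\widehat R$ such that $(1+X_e^2)W_e\ge5/(\alpha|\widehat R|)$ for all $e\in\widehat R$.

Sets with the property in step 3 are closed under unions, so $\widehat R$ is well defined. This step is the e-BH procedure (Wang and Ramdas, 2022), applied to what will turn out to be compound e-values (Ignatiadis, Wang and Ramdas, 2024).

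Our default weights are $\omega^{\rm sep}(A)=\sum_{a:A\in\mathcal S_a}2^{-a-k}/u_a(k)$, where $u_a(k)$ is the number of shapes in $\mathcal S_a$ with $k$ edges. By Lemma 7.4, $\kappa$ is then bounded on each $\mathcal S_a$.

### 3.2 Motifs

The second procedure grows a list $S$ of candidate edges by looking for over-represented patterns. Such patterns are a familiar descriptive tool (Milo et al., 2002; Wegner, 2014). The parameters are an integer $s$ and a number $\eta\in(0,1)$.

A *motif* is a graph with $v\le s$ vertices. Some vertices are *pinned* to distinct specified nodes, and the others are *free*. Every edge has a free endpoint and is marked *old* or *new*, and at least one edge is new.

Given $S$, a *placement* is an injective map from the vertices to the nodes that respects the pins, sends free vertices to nodes of degree at most $s$ in $S$, and sends old edges into $S$. It is *fresh* if it sends no new edge into $S$. Placements are *disjoint* if the images of their free vertices are disjoint.

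**Algorithm 2.**

1. Draw i.i.d. standard normal $\xi'_e$. With $\gamma=(\log n)^{-1/4}$, set
$$X'_e=\frac{X_e+\gamma\xi'_e}{\sqrt{1+\gamma^2}},\qquad X''_e=\frac{\gamma X_e-\xi'_e}{\sqrt{1+\gamma^2}},\qquad y_e=\frac{(X_e')^2}{2}-\eta\log n.$$
The *score* of a placement is the sum of $y_e$ over its new edges. Start from $S=\emptyset$.
2. For each motif, let $Z$ be its number of placements. For each integer $j\in[8v/\eta,n]$, greedily build a maximal family of disjoint fresh placements with score at least $\log(Z/j)$. If some family has at least $j$ members, add the new edges of $j$ of them to $S$ and repeat step 2.
3. Return the output $\widetilde R$ of BH at level $\alpha$, applied to the two-sided $p$-values of $(X''_e)_{e\in S}$.

The splitting in step 1 is standard; see Rasines and Young (2023). Step 2 enlarges $S$ at most $m$ times, so the running time is $n^{O(s)}$.

## 4. Theoretical results for the new procedures

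### 4.1 Results

We begin with validity, which needs no assumption on the graph.

**Theorem 4.1.** *For all $n\ge 2$, $\theta\in\mathbb R^{\mathcal A}$ and $\alpha\in(0,1)$, and all choices of $\nu$, $s$ and $\eta$, we have $\mathrm{FDR}(\theta,\widehat R)\le\alpha$ and $\mathrm{FDR}(\theta,\widetilde R)\le\alpha$.*

The next result bounds the extra signal that Algorithm 1 needs to catch up with the oracle.

**Theorem 4.2.** *Let $0<\delta\le\mu$ and $M\ge2$. Let $\theta,\theta'$ have the same support $A\neq\emptyset$, with $|\theta_e|\ge\mu$ and $|\theta_e|+\delta\le|\theta'_e|\le M$ on $A$. Then*
$$\mathrm{TDR}(\theta',\widehat R)\ge\mathrm{TDR}^*(\theta)-C\left(\frac{\kappa(A)+\log M}{\alpha\,\delta\mu}\right)^{1/4}.$$

The remainder does not involve $n$, and the effects may be unequal and of either sign. Taking $\delta=\sqrt{(\log M)/\mu}$ gives the following.

**Corollary 4.3.** *Use the weights $\omega^{\rm sep}$, and fix $a$ and $\alpha$. Suppose that $A\in\mathcal S_a$ and $\mu_n\le|\theta_e|\le M_n$ on $A$, with $\mu_n\to\infty$ and $\log M_n=o(\mu_n)$. There is $\delta_n\to0$ such that, if $\theta'$ is obtained by increasing every nonzero $|\theta_e|$ by $\delta_n$, then*
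$$\liminf_n\{\mathrm{TDR}(\theta',\widehat R)-\mathrm{TDR}^*(\theta)\}\ge0.$$

Some restriction on the graph is necessary, and we now identify it. Say that *adaptation is possible* on a class $\mathcal C$ of shapes if the following holds. For every $\alpha\in(0,1)$ there are procedures $R_n$, with FDR at most $\alpha$ for all $\theta$, such that for all $\varepsilon>0$ and $\rho\ge1$,
$$\liminf_n\ \inf_{\theta\in\Theta_n(\rho):\,A(\theta)\in\mathcal C}\{\mathrm{TDR}((1+\varepsilon)\theta,R_n)-\mathrm{TDR}^*(\theta)\}\ge0.$$

**Theorem 4.4.** *Let $u(k)$ be the number of shapes in $\mathcal C$ with $k$ edges. Adaptation is possible on $\mathcal C$ if and only if $u(k)\le k^{o(k)}$ as $k\to\infty$.*

Adaptation is thus possible on planar graphs. It is impossible on $3$-regular graphs, for which $u(k)=k^{k/3+o(k)}$ when $3$ divides $k$ (Bollobás, 1982).

Algorithm 1 sums over all graphs. For graphs with small separators, this can be avoided. For $H\subset A$, let $\theta_H$ equal $\theta$ on $H$ and $0$ elsewhere.

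**Theorem 4.5.** *Fix $a$, $\rho$ and $\varepsilon\in(0,1)$. There are $s$ and $\eta$ for which Algorithm 2 has the following property, for every fixed $\alpha$. If $\theta\in\Theta_n(\rho)$, $k\to\infty$, and $H\in\mathcal S_a$ is any nonempty subgraph of $A$, then*
$$\mathrm{TDR}((1+\varepsilon)\theta,\widetilde R)\ge\frac{|H|}{k}\,\mathrm{TDR}^*(\theta_H)-\varepsilon-o(1).$$

When $A\in\mathcal S_a$, the choice $H=A$ shows that the oracle is matched in polynomial time. For a general graph, the procedure finds about as many edges as the oracle would find in any subgraph with small separators, whatever the remaining edges are.

### 4.2 The power of the oracle

The proofs compare all procedures with one quantity. Call *model* a distribution $\Pi$ of $\theta$ under which $|A|=k\ge1$ and $\|\theta\|_\infty\le M$, with $M\ge2$. Let $p(J)=\Pi(J\subset A)$, and define
$$f(J)=\sum_{e\in J}X_e^2/2+\log p(J),\qquad J\subset A.$$
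For $t\in\mathbb R$, let $J_t$ be a maximizer of $f(J)-t|J|$ of largest size, and put $D_\Pi(t)=\mathbb E|J_t|/k$. Error rates under $\Pi$ are averaged over $\theta$.

**Proposition 4.6.** *For every model, every procedure $R$ and $t\ge2$,*
$$\mathrm{TDR}(\Pi,R)-\mathrm{FDR}(\Pi,R)\le D_\Pi(-t)+C\log(tM)/t.$$

**Proposition 4.7.** *Run Algorithm 1 with any distribution $\nu$ such that $\nu(J)\ge\mathrm e^{-\kappa k}p(J)$ for all $J$, where $\kappa\ge0$. Then for $t>0$,*
$$\mathrm{TDR}(\Pi,\widehat R)\ge D_\Pi(t)-C\left(\frac{\kappa+\log M}{\alpha t}\right)^{1/4}.$$

For a fixed $\theta$, let $\Pi_\theta$ be the law of a uniform relabeling of $\theta$, and write $D_\theta=D_{\Pi_\theta}$. An equivariant procedure has the same error rates under $\theta$ and under $\Pi_\theta$. In this model $p(J)N(J)$ is the number of copies of $J$ in $A$, so
$$1/N(J)\le p(J)\le2^k/N(J),\qquad J\subset A.\tag{1}$$
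The distribution $\nu$ of Section 3.1 makes $\widehat R$ equivariant and satisfies
$$\nu(J)\ge\omega(A)2^{-k}p(J).\tag{2}$$
Taking $\omega(A)=1$ and $\alpha=\sqrt{(\log M)/t}$, the two propositions give
$$D_\theta(t)-o(1)\le\mathrm{TDR}^*(\theta)\le D_\theta(-t)+o(1)\qquad\text{when }t/\log M\to\infty.\tag{3}$$

### 4.3 Application to spiders, grids and triangulations

The spider is a cycle on $n-1$ nodes, called the rim, together with a center joined to all of them.

**Proposition 4.8.** *Let $\theta=\mu\mathbf 1_A$.*

*(i) If $A$ is the spider and $\mu\to\infty$, then*
$$\mathrm{TDR}^*(\theta)=\tfrac12+\tfrac12\Phi\big(\mu-\sqrt{2\log n}\big)+o(1).$$
*Algorithm 1 with the weights $\omega^{\rm sep}$ attains this value.*

*(ii) Let $A$ have bounded degree and be a union of $q$ forests, with $q$ fixed and $k=(q-o(1))n$. Let $\mu=\sqrt{2r\log n}$. Then $\mathrm{TDR}^*(\theta)\to1$ if $r>1/q$, and $\mathrm{TDR}^*(\theta)\to0$ if $r<1/q$.*

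Part (i) agrees with the simulations of Rebafka et al.: the spokes are easy to find, while the rim is as hard as an unstructured graph. Part (ii) covers the $d$-dimensional grid, with $q=d$, and planar triangulations of bounded degree, with $q=3$. By Theorem 4.5, Algorithm 2 finds all but an arbitrarily small fraction of any such triangulation as soon as $r>1/3$, without knowing which one it is. BH needs $r\ge1$.

## 5. Discussion

For sparse graphs, the cost of an unknown topology is governed by the number of possible shapes. Validity does not depend on having guessed the right class, and no step requires recovering a clustering.

The results have limits. The null distribution is known and the noise is independent. The power bounds are sharp only for diverging effects; for bounded effects, only Theorem 4.1 is informative. The exponent in the running time of Algorithm 2 is large, so the algorithm is not practical as it stands.

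Finally, a class can satisfy the condition of Theorem 4.4 without having small separators. A single sequence of expanders of large girth is an example. We do not know whether the oracle can then be matched in polynomial time.

## 6. Proofs

### 6.1 Proof of Theorem 4.1

The minimum of $g$ is $g_0=\mathrm e^{3/2}/48$. For $\xi\sim\mathcal N(0,1)$,
$$\mathbb E[(1+\xi^2)g(\xi)]=\tfrac13\sqrt{\pi/2}<5g_0,\qquad\mathbb E\,g(\xi)=\tfrac16\sqrt{\pi/2}<\tfrac14.\tag{4}$$

We use a leave-one-out argument, as in Blanchard and Roquain (2009). As a function of $z=g(X_e)$, the weight $W_e$ has the form $c_1z/(c_2z+c_3)$, with nonnegative coefficients that depend only on the other observations. Its value $W_e^0$ at $z=g_0$ therefore satisfies
$$W_e^0\le W_e\le W_e^0\,g(X_e)/g_0.$$
For $e\notin A$, independence and (4) give $\mathbb E[(1+X_e^2)W_e]\le5\,\mathbb EW_e^0\le5\,\mathbb EW_e$. Since $\sum_eW_e\le1$, the definition of $\widehat R$ yields
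$$\mathrm{FDR}(\theta,\widehat R)\le\frac\alpha5\sum_{e\notin A}\mathbb E[(1+X_e^2)W_e]\le\alpha.$$

In Algorithm 2, the vectors $X'$ and $X''$ are independent and $S$ depends only on $X'$. The $X''_e$ are independent, and standard normal for $e\notin A$. The theorem of Benjamini and Hochberg thus applies conditionally on $X'$. ∎

### 6.2 Proof of Proposition 4.6

We may condition on the randomization of $R$. Let $\mathbb E_0$ refer to $\theta=0$, and put
$$L_{\theta'}=\prod_e\exp\big(\theta'_eX_e-(\theta'_e)^2/2\big),\qquad\mathcal L_J=\int\mathbf 1\{J\subset A(\theta')\}L_{\theta'}\,d\Pi(\theta'),\qquad\mathcal L=\mathcal L_\emptyset.$$
For every $h\ge0$, we have $\mathbb E[\mathbf 1\{J\subset A\}h(X)]=\mathbb E_0[\mathcal L_Jh(X)]$. We bound the means of three nonnegative variables.

First, let $G_J=\prod_{e\in J}\mathrm e^{X_e^2/2}/(2+2X_e^2)$, so that $\mathbb E_0G_J\le1$. The variable $U_1=\sum_{J\subset A}p(J)G_J/\mathcal L$ satisfies
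$$\mathbb EU_1=\sum_Jp(J)\,\mathbb E_0[G_J\mathcal L_J/\mathcal L]\le\sum_Jp(J)=2^k.$$

Second, for $J\subset A$ let $Y_J=\int\mathbf 1\{A(\theta')\cap A=J\}L_{\theta'}\,d\Pi(\theta')$. The factors of $L_{\theta'}$ on $J$ are at most $\mathrm e^{X_e^2/2}$. Those outside $A$ are independent with mean one, given $\theta$ and $(X_e)_{e\in A}$. Hence $U_2=\sum_{J\subset A}\mathrm e^{-f(J)}Y_J$ satisfies $\mathbb EU_2\le2^k$.

Third, let $U_3=\mathbf 1\{|R|\le tk\}\,\mathcal L/\mathcal L_{R\cap A}$. Summing over the possible values of $R\cap A$,
$$\mathbb EU_3\le\sum_{|J|\le k}\mathbb E_0\big[\mathcal L\,\mathbf 1\{J\subset R,\ |R|\le tk\}\big]\le(\mathrm et)^k.$$

Suppose that $|R|\le tk$, and let $J'$ maximize $f$ among the graphs with $R\cap A\subset J'\subset A$. Then
$$\mathcal L=U_3\sum_{R\cap A\subset J\subset A}Y_J\le U_2U_3\,\mathrm e^{f(J')}.$$
We also have $U_1\mathcal L\ge\mathrm e^{\max f-\Gamma}$, where $\Gamma=\sum_{e\in A}\log(2+2X_e^2)$. Thus $f(J')\ge\max f-\Delta$ with $\Delta=\Gamma+\sum_{i=1}^3\log(1+U_i)$, and Lemma 7.1 gives
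$$|R\cap A|\le|J'|\le|J_{-t}|+\Delta/t.$$
By Jensen's inequality, $\mathbb E\Delta\le Ck\log(tM)$.

If instead $|R|>tk$, then $|R\cap A|/k\le1\le|R\setminus A|/|R|+1/t$. Taking expectations over the two cases proves the claim. ∎

### 6.3 Proof of Proposition 4.7

Write $g_J=\prod_{e\in J}g(X_e)$ and
$$V=\sum_J\nu(J)\,g_J\,2^{|J\setminus A|}\,\mathrm e^{-f(J\cap A)}.$$
Use $g(x)\le\mathrm e^{x^2/2}/2$ on $A$, and (4) outside $A$. This gives
$$\mathbb EV\le\sum_J\nu(J)2^{-|J|}\sum_{T\subset J:\,p(T)>0}\frac{\Pi(T\subset A)}{p(T)}\le1.$$
The normalizing constant of $Q_X$ is at least
$$\nu(J_0)g_{J_0}\ge\exp\Big(\max f-\kappa k-\sum_{e\in A}\log\big(3(1+X_e^2)^2\big)\Big).$$
Now draw $J$ from $Q_X$. Jensen's inequality, applied to $Q_X$ and then to the data, shows that
$$\mathbb E\big[|J\setminus A|\log2+\max f-f(J\cap A)\big]\le k\Lambda,\qquad\Lambda=\kappa+\log3+2\log(2+M^2).\tag{5}$$

Let $\varepsilon=(\Lambda/(\alpha t))^{1/4}$, which we may assume is less than $1$. Put $x_0=15\Lambda/(\alpha\varepsilon^3)$ and $K=3\Lambda/\varepsilon$, and let $T=\{e\in J\cap A:X_e^2\ge x_0\}$. Removing edges cannot decrease $p$, so $f(T)\ge f(J\cap A)-kx_0/2$. By Lemma 7.1 and (5),
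$$\mathbb E|T|/k\ge D_\Pi(t)-(\Lambda+x_0/2)/t\ge D_\Pi(t)-9\varepsilon.$$
Inequality (5) also gives $\mathbb E|J|\le3k\Lambda$, so $\mathbb P(|J|>Kk)\le\varepsilon$.

Define $B=\{e\in A:X_e^2\ge x_0,\ W_e\ge\varepsilon/(Kk)\}$. If $W_e<\varepsilon/(Kk)$, then $Q_X(e\in J,\ |J|\le Kk)\le KkW_e<\varepsilon$. Hence $\mathbb E|T|\le\mathbb E|B|+2\varepsilon k$.

When $|B|\ge\varepsilon k$, every $e\in B$ satisfies
$$(1+X_e^2)W_e\ge\frac{x_0\varepsilon^2}{K|B|}=\frac5{\alpha|B|},$$
so that $B\subset\widehat R$. Therefore $\mathrm{TDR}(\Pi,\widehat R)\ge\mathbb E|B|/k-\varepsilon\ge D_\Pi(t)-12\varepsilon$. ∎

### 6.4 Proof of Theorem 4.2

Let $t=\delta\mu/4\le M^2$. The claim is trivial for $t<2$ if $C$ is large enough. Otherwise, Proposition 4.6 and Lemma 7.3 give
$$\mathrm{TDR}^*(\theta)\le D_\theta(-t)+C(\log M)/t\le D_{\theta'}(t)+C'(\log M)/t,$$
with $C'$ universal. By (2), Proposition 4.7 applies to $\Pi_{\theta'}$ with $\kappa=\kappa(A)+\log2$, and the result follows. ∎

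### 6.5 Proof of Theorem 4.4

*Sufficiency.* Take $\omega(A)=2^{-k}/u(k)$ on $\mathcal C$. Then $\kappa(A)=o(\log n)$ uniformly over $k\le m$. Apply Theorems 4.1 and 4.2 with $\mu=\sqrt{\log n}/\rho$, $\delta=(\varepsilon\wedge1)\mu$ and $M=O(\sqrt{\log n})$.

*Necessity.* We compute the area under a power curve, an idea related to the information identity of Guo, Shamai and Verdú (2005).

Let $k\to\infty$ along values with $u=u(k)\ge1$, and take $n=2k$. Draw one of the $u$ shapes uniformly, and then a uniform copy $A$ of it. For the resulting inclusion probabilities $p$, let $kd(r)$ be the expected size of a largest maximizer of
$$F_r(J)=r|J|\log n+\log p(J),\qquad J\subset A.$$
Define $d_A(r)$ in the same way when the shape is fixed, and let $\bar d(r)$ be its average over the $u$ shapes. These functions are nondecreasing, with values in $[0,1]$.

The function $r\mapsto\max F_r$ is convex and vanishes at $0$. Its slope is $\log n$ times the size of the maximizer. Hence
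$$\mathbb E\max F_4=k\log n\int_0^4d(r)\,dr.$$

Let $J\subset A$ and $j=k-|J|$. At most $n^{2j}$ graphs $A'$ with $k$ edges contain $J$. By Lemma 7.2, each satisfies $N(A')\ge2^{-k}n^{-2j}N(A)$. Since $p(A)=1/(uN(A))$, we get $p(J)\le2^kn^{4j}p(A)$. It follows that
$$\max F_4=4k\log n-\log(uN(A))+O(k).$$
The same computation holds with $u=1$ for a fixed shape. Subtracting,
$$\int_0^4(\bar d(r)-d(r))\,dr=\frac{\log u}{k\log n}+o(1).\tag{6}$$

Next let $\theta=\sqrt{2r\log n}\,\mathbf 1_A$ and $t=\sqrt{\log n}$. We have $\mathbb E\sum_{e\in A}|X_e^2/2-r\log n|=O(kt)$, so $J_{\pm t}$ maximizes $F_r$ up to an error of mean $O(kt)$. For fixed $\delta>0$, Lemma 7.1 then places $D(\pm t)$ between $d(r-\delta)-o(1)$ and $d(r+\delta)+o(1)$. The same holds for each fixed shape, uniformly.

Suppose that adaptation is possible. Fix $\alpha$, $\delta\in(0,1)$ and $r\in(\delta,4]$, and choose $\varepsilon>0$ with $4(1+\varepsilon)^2\le4+\delta$. By adaptation and (3), the average of $\mathrm{TDR}((1+\varepsilon)\theta,R_n)$ over $A$ is at least $\bar d(r-\delta)-o(1)$. By Proposition 4.6, it is at most $d(r+2\delta)+\alpha+o(1)$.

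Integrating over $r\in(\delta,4]$, by dominated convergence, bounds the left side of (6) by $4\alpha+3\delta+o(1)$. Since $\alpha$ and $\delta$ are arbitrary, $\log u=o(k\log k)$. ∎

### 6.6 Proof of Theorem 4.5

We show that the list $S$ has size $O(k)$ and contains almost all of the subgraph that determines the oracle's power. The data have mean $(1+\varepsilon)\theta$. Set
$$\eta=\frac{\varepsilon}{16\rho^2},\qquad\beta=(2\rho+3)^2,\qquad K=\frac{2(\beta+1)}\eta,\qquad\zeta=\frac{\varepsilon\eta}{2(\beta+3)}.$$
Let $b_0$ be given by Lemma 7.5 for $w(b)=9\beta b^53^{b^2}/(\eta\zeta)$, and take $s=\lceil2Kb_0^2/\zeta\rceil$. Implicit constants depend only on $a$, $\rho$ and $\varepsilon$.

**Step 1: the target.** Let $J^*\subset H$ be the maximizer $J_t$ in the model of $(1+\varepsilon)\theta_H$, at $t=4\eta\log n$. Proposition 4.6 and Lemma 7.3, with $\mu=\sqrt{\log n}/\rho$ and $\delta=\varepsilon\mu$, give
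$$|H|\,\mathrm{TDR}^*(\theta_H)\le\mathbb E|J^*|+o(k).\tag{7}$$

With probability tending to one, all $|\xi_e|$ and $|\xi'_e|$ are at most $3\sqrt{\log n}$. We work on this event. For large $n$ and all $e$, we then have $(X_e')^2/2\le\beta\log n$ and $y_e\ge X_e^2/2-2\eta\log n$. Comparing $J^*$ with $J^*\cap S$ and using (1), we obtain for the final list $S$
$$\sum_{e\in J^*\setminus S}y_e\ge\log\frac{N(J^*)}{N(J^*\cap S)}+2\eta|J^*\setminus S|\log n-k.\tag{8}$$

**Step 2: the list is short.** A *history* is a finite sequence of moves, starting from $S=\emptyset$. A move consists of a motif, an integer $j\le n$ and a set of $j$ disjoint fresh placements, whose new edges are added to $S$. The set of histories does not depend on the data.

Give a move the weight $n^{-2v}\binom Zj^{-1}$, and a history the product of the weights of its moves. There are $O(n^{v-1})$ motifs with $v$ vertices, and $v\ge2$. For large $n$, the moves available at any stage thus have total weight at most $1/2$. All histories together have weight at most $2$.

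In a move made by the algorithm, $n^{-2v}\ge n^{-\eta j/4}$ and every score is at least $\log(Z/j)$. Moreover $\binom Zj\le(\mathrm eZ/j)^j$, and the move adds at least $j$ edges, each counted in exactly one score. The realized history therefore has weight at least
$$\exp\Big(-\sum_{e\in S}(X_e')^2/2+\tfrac34\eta|S|\log n-|S|\Big).$$

For $e\notin A$, the variables
$$V_e=\frac{\min\{\mathrm e^{(X_e')^2/2},\,n^\beta\}}{1+\beta\log n}$$
are independent. They have mean at most one, because $\mathbb P((X_e')^2/2>x)\le\mathrm e^{-x}$. The sum over all histories of the weight times $\prod_{e\in S\setminus A}V_e$ thus has mean at most $2$. With probability at least $1-2/n$ it is at most $n$, and then
$$|S|\big(\tfrac34\eta\log n-1-\log(1+\beta\log n)\big)\le(\beta k+1)\log n.$$
For large $n$, this gives $|S|\le Kk$. We assume this from now on.

**Step 3: what termination implies.** Apply Lemma 7.5 to $J^*$, obtaining $b\le b_0$, a set of nodes $U$ and a subgraph made of petals. Delete also the edges meeting any petal that contains a node of degree more than $s$ in $S$. This removes at most $(2Kk/s)b^2\le\zeta k$ edges. Call the remaining graph $G$, so that $|J^*\setminus G|\le2\zeta k$, and put $F=G\cap S$.

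Each petal of $G$ defines a motif. Its nodes are free, its neighbors in $U$ are pinned, and its edges are old if they lie in $S$ and new otherwise. For this analysis, we also allow motifs with no new edge.

Group the petals into classes $c$ by the isomorphism type of the motif, with pins and marks preserved. There are at most $b3^{b^2}(1+k/w(b))$ classes. Let $P_c$ be the number of petals in class $c$, and $Z_c$ the number of placements of its motif. The petals are disjoint fresh placements, so $Z_c\ge P_c$.

Fix a class with a new edge, and order its scores as $\sigma_1\ge\sigma_2\ge\cdots$. Let $j_0=\lceil8b/\eta\rceil\le9b/\eta$. For $j\ge j_0$ with $bj\le P_c$, we must have $\sigma_{bj}<\log(Z_c/j)$. Otherwise, since a placement meets at most $b$ of these disjoint petals, every maximal family would have at least $j$ members, and the algorithm would not have stopped.

Taking $j=\lfloor i/b\rfloor$ gives $\sigma_i\le\log(2bZ_c/i)$ for $i\ge bj_0$. For smaller $i$, the same bound holds after adding $b^2\beta\log n$. For a class with no new edge, it holds because all scores vanish. Sum over $i$ and $c$. By the choice of $w$, and since $k\to\infty$,
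$$\sum_{e\in G\setminus S}y_e\le\sum_c(P_c\log Z_c-\log P_c!)+\zeta k\log n+o(k\log n).\tag{9}$$

**Step 4: comparison with automorphism counts.** The edges of $F$ inside a petal split it into connected components, which we call *pieces*. The *type* of a piece is its isomorphism class together with its $F$-edges to $U$, the nodes of $U$ being fixed. Type $0$ is a single node with no $F$-edge.

Let $q_\tau$ be the number of pieces of type $\tau$. Let $z_\tau$ be the number of placements of this type, with all its edges regarded as old. Clearly $z_0\le n$.

A placement of a nonzero type contains a free node that is not isolated in $S$. All its other nodes are reached from this one by at most $b$ steps along $S$, each starting at a node of degree at most $s$. Given this node, the type and the placement have boundedly many possibilities. Hence $\sum_{\tau\ne0}z_\tau=O(|S|)=O(k)$.

A placement of a petal is determined by the placements of its pieces. Using $z^q\le q!\,\mathrm e^z$, we deduce
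$$\sum_cP_c\log Z_c\le\sum_\tau q_\tau\log z_\tau\le q_0\log n+\sum_{\tau\ne0}\log q_\tau!+O(k).\tag{10}$$

Let $n_0$ be the number of nodes outside $U$ that are isolated in $G$, and put $n'=n_0+q_0\ge n-3k$. Permuting isolated nodes of $F$, and pieces of the same type, gives
$$|\mathrm{Aut}(F)|\ge n'!\prod_{\tau\ne0}q_\tau!.$$

The automorphisms of $G$ that fix $U$ pointwise form a subgroup of index at most $n^{|U|}$. They permute the $n_0$ isolated nodes, and they permute petals whose motifs agree once the marks are erased. Erasing marks merges at most $2^{b^2}$ classes at a time, and each petal has at most $b!$ automorphisms. There are at most $k$ petals, so
$$|\mathrm{Aut}(G)|\le n^{\zeta k}\,n_0!\,\mathrm e^{O(k)}\prod_cP_c!.$$

Finally, $\log(n'!/n_0!)\ge q_0\log(n'/\mathrm e)\ge q_0\log n-O(k)$. The last inequality holds because $q_0\log(n/n')\le n'\log(n/n')\le n-n'\le3k$. Since $N(G)/N(F)=|\mathrm{Aut}(F)|/|\mathrm{Aut}(G)|$, these bounds combine with (9) and (10) to give
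$$\sum_{e\in G\setminus S}y_e\le\log\frac{N(G)}{N(F)}+2\zeta k\log n+o(k\log n).$$

We now restore the at most $2\zeta k$ deleted edges. Using $y_e\le\beta\log n$ and Lemma 7.2,
$$\sum_{e\in J^*\setminus S}y_e\le\log\frac{N(J^*)}{N(J^*\cap S)}+(2\beta+6)\zeta k\log n+o(k\log n).$$
Together with (8), this shows that $|J^*\setminus S|\le\varepsilon k/2+o(k)$.

**Step 5: the final test.** Removing an edge cannot decrease $p$, so every $e\in J^*$ satisfies $X_e^2\ge8\eta\log n$. Thus $\gamma|X_e|\ge\sqrt{8\eta}\,(\log n)^{1/4}$ on $J^*$. The expected number of $e\in A$ with $|\xi'_e|>(\log n)^{1/5}$ is $o(k)$. For large $n$, all other edges of $J^*\cap S$ have $p$-values at most $\alpha\varepsilon/(2K)$.

If there are at least $\varepsilon k/2$ such edges, BH rejects them all, because $|S|\le Kk$. Therefore
$$\mathbb E|\widetilde R\cap A|\ge\mathbb E|J^*|-\varepsilon k-o(k),$$
and (7) completes the proof. ∎

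### 6.7 Proof of Proposition 4.8

Let $J$ have bounded degree, $v$ non-isolated nodes and $c$ nontrivial components. An automorphism of these components is determined by the image of one node in each, and by boundedly many choices for every other node. Hence
$$\log N(J)\ge(v-c)\log n-O(n).\tag{11}$$

(i) Suppose $J\subset A$ has $j$ rim edges. Their number of copies is at most $\binom mj\le n^j\mathrm e^n$, and at least $n^{j-1}\mathrm e^{-O(n)}$ by (11). Adding spokes multiplies this number by a factor between $2^{-k}$ and $n2^n$. By (1),
$$f(J)=\sum_{e\in J}X_e^2/2-j\log n+O(n).$$
Without the error term, the maximization is edge by edge. Take $t=\sqrt\mu$. Lemma 7.1 shows that $D_\theta(\pm t)=\frac12+\frac12\Phi(\mu-\sqrt{2\log n})+o(1)$. We conclude by (3) and Proposition 4.7.

(ii) Every $J\subset A$ has $v-c\ge|J|/q$. By (1) and (11), uniformly in $J$,
$$f(J)\le(r-1/q)|J|\log n+o_P(k\log n).$$
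Also $f(\emptyset)=0$, and $N(A)\le n!$ gives $f(A)\ge(r-1/q)k\log n-o_P(k\log n)$. For $t=\sqrt{\log n}$, the ratio $|J_{\pm t}|/k$ thus tends in probability to $1$ if $r>1/q$, and to $0$ if $r<1/q$. We conclude by (3). ∎

## 7. Supplementary material

### 7.1 Lemmas on maximizers

**Lemma 7.1.** *Let $F$ be a real function on the subsets of $A$, and let $J_t$ maximize $F(J)-t|J|$. If $F(J)\ge\max F-\Delta$ and $t>0$, then $|J_t|-\Delta/t\le|J|\le|J_{-t}|+\Delta/t$.*

*Proof.* Compare $J$ with $J_{\pm t}$ in the definition of $J_{\pm t}$, and use $F(J_{\pm t})\le F(J)+\Delta$. ∎

**Lemma 7.2.** *Let $J,J'$ have at most $k$ edges. Then*
$$N(J\cup J')N(J\cap J')\le4^kN(J)N(J').$$
*If $J'\subset J$, then $2^{-k}N(J')\le N(J)\le n^{2|J\setminus J'|}N(J')$.*

*Proof.* The permutations preserving both $J$ and $J\cap J'$ form a subgroup $G_1$ of $\mathrm{Aut}(J)$. Its index is at most $2^k$, the number of subgraphs of $J$. Define $G_2$ in the same way from $J'$. Then
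$$|G_1||G_2|=|G_1G_2|\,|G_1\cap G_2|\le|\mathrm{Aut}(J\cap J')|\,|\mathrm{Aut}(J\cup J')|,$$
which gives the first claim.

For the second, every copy of $J'$ lies in a copy of $J$, which has at most $2^k$ subgraphs. Conversely, a copy of $J$ is a copy of $J'$ together with $|J\setminus J'|$ further pairs. ∎

**Lemma 7.3.** *Under the assumptions of Theorem 4.2, $D_\theta(-t)\le D_{\theta'}(t)+16/t$ for $t=\delta\mu/4$.*

*Proof.* The function $D$ does not depend on the signs of the effects, so we take them positive. Use the same noise for $\theta$ and $\theta'$. Let $J$ be the maximizer for $(\theta,-t)$, and $J'$ the one for $(\theta',t)$.

By (1) and Lemma 7.2, $p(J)p(J')\le16^kp(J\cap J')p(J\cup J')$. Compare $J$ with $J\cap J'$ and $J'$ with $J\cup J'$, and add the two inequalities. This gives
$$\sum_{e\in J\setminus J'}(h_e-2t)\le3k,\qquad h_e=\tfrac12(\theta'_e+\xi_e)^2-\tfrac12(\theta_e+\xi_e)^2.$$
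Writing $\delta_e=\theta'_e-\theta_e\ge\delta$, we have $h_e=\delta_e(\theta_e+\delta_e/2+\xi_e)$. This is at least $3t$ when $|\xi_e|\le\mu/4$, and always at least $-\xi_e^2/2$. Therefore
$$\mathbb E|J\setminus J'|/k\le3\,\mathbb P(|\xi_e|>\mu/4)+\frac{7}{2t}\le\frac{48}{\mu^2}+\frac7{2t}\le\frac{16}t.\qquad∎$$

### 7.2 Lemmas on graphs with small separators

The first lemma is the usual counting argument based on separators.

**Lemma 7.4.** *There is a constant $C_a$ such that $u_a(k)\le C_a^k$ for all $k\ge 1$.*

*Proof.* Let $\phi(v)$ count the unlabeled graphs of $\mathcal S_a$ with $v$ nodes, isolated nodes included. Then $u_a(k)\le\phi(2k)$. Put $\lambda=1-1/(2a)$. We prove by induction that $\log\phi(v)\le L(2v-v^\lambda)$ for some $L\ge1$.

After removing a separator of size $\sigma\le av^{1-1/a}$, the components can be grouped into two parts of at most $2v/3$ nodes each. The graph is thus obtained by gluing two graphs along $\sigma$ nodes. Their sizes satisfy $v_1,v_2\ge v/3$ and $v_1+v_2=v+\sigma$, and both are less than $v$ when $v$ is large.

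There are at most $v^{2\sigma}$ gluings and $v^3$ choices of sizes. By concavity, $v_1^\lambda+v_2^\lambda\ge(1+c)v^\lambda$ with $c=3^{-\lambda}+(2/3)^\lambda-1>0$. The induction hypothesis gives
$$\log\phi(v)\le L\big(2v+2av^{1-1/a}-(1+c)v^\lambda\big)+(2av^{1-1/a}+3)\log v.$$
This is at most $L(2v-v^\lambda)$ for all $v\ge v_0$, where $v_0$ does not depend on $L$. Choose $L$ large enough to cover $v<v_0$. ∎

Given a graph $G$ and a set of nodes $U$, a *petal* is a connected component of $G-U$ that is not an isolated node of $G$.

**Lemma 7.5.** *Fix $a$, $\zeta\in(0,1)$ and a positive function $w$ on the integers. There is $b_0$ such that every $J\in\mathcal S_a$ with $|J|\le k$ admits an integer $b\le b_0$, a subgraph $G$ and a set of nodes $U$ with the following properties:*

1. *$|J\setminus G|\le\zeta k$, $|U|\le\zeta k$, and no edge of $G$ lies inside $U$.*
2. *Each petal, together with its neighbors in $U$, has at most $b$ nodes.*
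3. *The petals have at most $1+k/w(b)$ distinct neighborhoods in $U$.*

*Proof.* We use two known facts.

First, for every $\zeta'>0$ there is $r$ such that any $v$-node graph of $\mathcal S_a$ splits into components of at most $r$ nodes after deleting at most $\zeta'v$ nodes (Lipton and Tarjan, 1980). Indeed, separate larger components recursively, and charge each separator equally to the nodes of its component. Each node receives at most $a\sum_{j\ge0}(r(3/2)^j)^{-1/a}$, which tends to $0$ as $r\to\infty$.

Second, a depth-$r$ minor is a graph obtained from a subgraph by contracting disjoint connected subgraphs of radius at most $r$. By Dvořák and Norin (2016), there are integers $\nabla_r\ge1$, depending only on $a$ and $r$, such that every depth-$r$ minor of a graph in $\mathcal S_a$ has at most $\nabla_r$ edges per node.

Set $\Delta_0=1$. Given $\Delta_i$, let $r_i$ come from the first fact with $\zeta'=\zeta/(8\Delta_i)$, and put $\bar b_i=r_i(1+\Delta_i)$. Choose $\Delta_{i+1}>\Delta_i$ such that
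$$\frac2{\Delta_{i+1}}\le\min\left\{\frac\zeta{4\nabla_0},\ \frac1{w(\bar b_i)(\nabla_{r_i}+4^{\nabla_{r_i}})}\right\}.$$

For some $i<8/\zeta$, the nodes whose degree lies in $(\Delta_i,\Delta_{i+1}]$ have total degree at most $\zeta k/4$. Delete their edges. Let $U$ consist of the nodes of degree more than $\Delta_{i+1}$ in $J$, so that $|U|\le2k/\Delta_{i+1}$. Delete the at most $\nabla_0|U|\le\zeta k/4$ edges inside $U$.

At most $2k$ nodes outside $U$ are not isolated, and they have degree at most $\Delta_i$. Apply the first fact to the graph they induce, and delete all edges at the selected nodes. This removes at most $\zeta k/4$ further edges. The resulting graph $G$ satisfies properties 1 and 2 with $b=\bar b_i$. We may take $b_0=\max_{i<8/\zeta}\bar b_i$.

For property 3, we follow the neighborhood count of Gajarský et al. (2017). Go through the petals in turn. Whenever a petal has two neighbors in $U$ that are not yet joined, join them. The graph so built on $U$ is a depth-$r_i$ minor of $G$. With $d=\nabla_{r_i}$, it has at most $d|U|$ edges, and each of its subgraphs has a node of degree at most $2d$. It therefore has at most $1+4^d|U|$ cliques, counting the empty one.

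Every petal either created an edge or has a clique as its neighborhood. The number of neighborhoods is thus at most $1+(d+4^d)|U|\le1+k/w(b)$. ∎
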